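\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\ua}{\underline{a}}
\newcommand{\tS}{\tilde{\Sigma}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Nm}{Nm}
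\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title{$\slt$-type Hitchin fibres by isotropic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horn's theorem identifies the $\slt$-type fibres of the $\Sp(2n,\C)$- and $\SO(2n+1,\C)$-Hitchin systems with $\SL(2,\C)$- and $\PGL(2,\C)$-Hitchin fibres on the quotient of the spectral curve. We give a short proof by linear algebra, valid in arbitrary families. In the orthogonal case, the map and its inverse both consist in adding a fixed orthogonal bundle and reducing along an isotropic subbundle. No normal form of the Higgs field and no Hecke transformation is needed. We also give a direct proof of the stratification of these fibres by semi-abelian spectral data.
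\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g_X\geq 2$ and $M$ a line bundle of positive degree on $X$, for instance $K_X$. For $G=\Sp(2n,\C)$ or $\SO(2n+1,\C)$, the characteristic polynomial defines the Hitchin map
\[
\Hit_G:\mathcal M_G(X,M)\to\bigoplus_{i=1}^nH^0(X,M^{2i})
\]
on the moduli space of stable $M$-twisted $G$-Higgs bundles. A point $\ua=(a_2,\dots,a_{2n})$ of the base determines the polynomial
\[
P(t)=t^n+a_2t^{n-1}+\dots+a_{2n}
\]
and the spectral curve $\Sigma=\{P(\lambda^2)=0\}\subset\Tot(M)$, with its involution $\sigma:\lambda\mapsto-\lambda$. Hitchin described the generic fibres in terms of the Prym variety of $\Sigma\to\Sigma/\sigma$ and its dual \cite{Hi87,Hi07}. For $\SL(2,\C)$, the fibres with singular $\Sigma$ were analysed in \cite{GO13,Ho1}.

\subsection*{Singular fibres of $\slt$-type}
Following Horn \cite{Ho2}, we say that $\ua$ is of \emph{$\slt$-type} if $Y:=\Sigma/\sigma$ is smooth. Write $p:Y\to X$ for the projection and $b_2=-\lambda^2\in H^0(Y,p^*M^2)$. Our aim is a simple proof of the main result of \cite{Ho2}.

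\begin{theo}[Theorems \ref{theo:sp}, \ref{theo:so}]\label{theo:main}
Let $\ua$ be of $\slt$-type. There are isomorphisms of complex spaces
\begin{align*}
\Hit_{\Sp(2n,\C)}^{-1}(\ua)&\cong\Hit_{\SL(2,\C)}^{-1}(b_2)\subset\mathcal M_{\SL(2,\C)}(Y,p^*M),\\
\Hit_{\SO(2n+1,\C)}^{-1}(\ua)&\cong\Hit_{\SO(3,\C)}^{-1}(b_2)\subset\mathcal M_{\SO(3,\C)}(Y,p^*M).
\end{align*}
They are induced by equivalences between families of Higgs bundles over an arbitrary base, and these preserve stability and semistability.
\end{theo}

Here $\Sigma$ is allowed to be reducible. We also prove the stratification theorem of \cite{Ho2}, without appeal to the rank one theory of \cite{Ho1}. Let $q:\tS\to Y$ be the double covering by the normalisation of $\Sigma$.

\begin{theo}[Theorem \ref{theo:strat}, Corollary \ref{coro:dual}]\label{theo:main2}
Let $\ua$ be of $\slt$-type with $\Sigma$ irreducible and reduced. Then $\Hit_G^{-1}(\ua)$ is stratified by finitely many locally closed subsets $\cS_D$. Each is a trivial covering, of degree one or two, of a principal $(\C^*)^{r}\times\C^{s}$-bundle over an abelian variety $T(\ua)$, with $r,s$ depending on $D$. The variety $T(\ua)$ is $\Prym(q)$ for $\Sp(2n,\C)$ and its dual for $\SO(2n+1,\C)$. The index set and the exponents are the same for both groups.
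\end{theo}

\subsection*{The method and earlier work}
The proof in \cite{Ho2} uses eigensheaves of the pullback to $Y$, and extends bilinear forms across the ramification of $p$ by equivariant frames and Hecke transformations. The orthogonal case needs in addition a local normal form for the Higgs field $\Phi$. The bundle is then rebuilt from $\ker\Phi\oplus(\ker\Phi)^\perp$ by a Hecke modification that depends on the stratum.

Our argument rests on two observations. In the symplectic case, $\Phi^2$ already makes the Higgs bundle a sheaf on $Y$. In the orthogonal case, the failure of this is measured by the identity
\[
P(\Phi^2)=g(v,\cdot)\,v,
\]
where $g$ is the orthogonal form on the bundle $V$ and $v$ is the Pfaffian vector of $\Phi$. Now multiplication by $t$ on the orthogonal bundle $B=\cO_X[t]/(tP)$ satisfies the same identity, with the element $P$ in place of $v$. The two defects cancel in
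\[
(v,P)^\perp/(v,P),\qquad (v,P)\in V\oplus B,
\]
once the sign of the form on $B$ is reversed. This subquotient is the required rank three bundle on $Y$. Since $P$ vanishes nowhere as a section of $B$, the zeros of $v$ play no role and all strata are treated at once.

This reduction is the new step, and the other tools are known. Modules over a spectral curve go back to \cite{Hi87,BNR89}. Rank two bundles on a smooth spectral curve, with forms obtained by relative duality, appear in \cite{HS14}. Duality for singular symplectic spectral curves is treated in \cite{Ca20}. Its expression by a leading coefficient is classical and is applied to $\Sigma/\sigma$ in \cite{HN24}. The Pfaffian vector is taken from \cite[\S4.1]{Hi07}. Trading a sublattice for its complement in an auxiliary unimodular lattice is modelled on the gluing of integral quadratic forms \cite{Ni79}. For Theorem \ref{theo:main2} we use the strata of \cite{Ho1}. We describe them by generalised Jacobians, in the spirit of \cite{GO13}, after dividing the Higgs field by its zeros as in \cite[\S3.6]{Hi19}.

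\subsection*{Reader's guide}
Section \ref{sec:sp} treats the symplectic group and Section \ref{sec:so} the odd orthogonal group. Together they prove Theorem \ref{theo:main}. Section \ref{sec:strat} proves Theorem \ref{theo:main2}. The further results of \cite{Ho2}, on the gluing of the strata and on the decoupled Hitchin equation, are not discussed.

\section{$\slt$-type fibres for the symplectic group}\label{sec:sp}

\subsection{The $\Sp(2n,\C)$-Hitchin system}\label{ssec:moduli}
A Higgs field $\Phi:E\to E\otimes M$ is \emph{skew} for a bilinear form $\beta$ if $\beta(\Phi x,y)=-\beta(x,\Phi y)$.

\begin{defi}
An $\Sp(2n,\C)$-Higgs bundle $(E,\omega,\Phi)$ consists of a vector bundle of rank $2n$, a non-degenerate anti-symmetric form and a skew Higgs field. It \emph{lies over} $\ua$ if $\det(\lambda-\Phi)=P(\lambda^2)$. It is \emph{stable} (resp.\ \emph{semistable}) if every non-zero isotropic $\Phi$-invariant subbundle has degree $<0$ (resp.\ $\leq0$); see \cite{GGM09}.
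\end{defi}

A family is such an object on $X\times S$, where $S$ is a scheme of finite type over $\C$, not necessarily reduced. All moduli spaces below are GIT quotients of parameter schemes carrying a locally universal family \cite{Sch08}. In characteristic zero these quotients commute with base change \cite[Theorem 1.10]{MFK94}. Hence the scheme-theoretic Hitchin fibre is the coarse moduli space for stable families lying over $\ua$. To identify two Hitchin fibres, it therefore suffices to give an equivalence between families that commutes with base change and preserves stability.

In Sections \ref{sec:sp} and \ref{sec:so} we work with families and omit $S$ from the notation. Statements on degrees and stability refer to the case where $S$ is a point.

\subsection{Bundles on the quotient curve}
From now on $\ua$ is of $\slt$-type. In local formulae we trivialise $M$ and write
\[
R=\cO_X,\qquad A=R[t]/(P).
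\]
The $\sigma$-invariant part of $R[\lambda]/(P(\lambda^2))$ is $A$, with $t=\lambda^2$. Thus $Y$ is the curve $\{P(t)=0\}\subset\Tot(M^2)$, and $b_2=-t$. We have $p_*\cO_Y=\bigoplus_{k=0}^{n-1}M^{-2k}$, so $h^0(\cO_Y)=1$ and $Y$ is connected.

Let $\tau:A\to R$ be the coefficient of $t^{n-1}$ in the basis $1,t,\dots,t^{n-1}$. Globally it is a map $p_*p^*M^{2n-2}\to\cO_X$. For a vector bundle $F$ on $Y$, put
\[
F^\flat:=p_*(F\otimes p^*M^{n-1}).
\]
A bilinear form $h$ on $F$ then gives an $\cO_X$-valued form $\tau h$ on $F^\flat$.

\begin{lemm}\label{lemm:transfer}\leavevmode
\begin{itemize}
\item[i)] The functor $F\mapsto(F^\flat,t)$ is an equivalence from rank $k$ bundles on $Y$ to pairs $(E,\theta)$, where $E$ is a rank $kn$ bundle on $X$ and $\theta:E\to E\otimes M^2$ satisfies $P(\theta)=0$.
\item[ii)] The map $h\mapsto\tau h$ is a bijection from bilinear forms on $F$ to bilinear forms on $F^\flat$ for which $t$ is self-adjoint. The form $h$ is symmetric, anti-symmetric or non-degenerate if and only if $\tau h$ is. The two forms have the same skew $\cO_Y$-linear Higgs fields and the same isotropic $\cO_Y$-submodules.
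\item[iii)] Let $\rk F=2$ and let $\Psi:F\to F\otimes p^*M$ be skew for a non-degenerate form. Then $\Psi^2=t$ if and only if $\det\Psi=b_2$. In this case $\Psi$ has characteristic polynomial $P(\lambda^2)$ on $F^\flat$.
\item[iv)] We have $\deg F^\flat=\deg F$.
\end{itemize}
Parts i)--iii) also hold over any non-empty Zariski open subset of $X$.
\end{lemm}

\begin{proof}
i) A pair $(E,\theta)$ is a module over $p_*\cO_Y$, that is, a coherent sheaf on $Y\times S$. This sheaf is flat over $S$. On each fibre it is torsion-free, hence locally free because $Y$ is smooth. By the fibrewise criterion for flatness it is locally free. As $Y$ is irreducible, its rank is $(\rk E)/n$.

ii) We have $\tau(t^{i+j})=0$ for $i+j<n-1$ and $\tau(t^{n-1})=1$, so the pairing $\tau(cc')$ on $A$ is non-degenerate. Hence composition with $\tau$ is an isomorphism of $A$-modules $\Hom_A(F,A)\to\Hom_R(F,R)$. A form $\beta$ for which $t$ is self-adjoint is an $A$-linear map $F\to\Hom_R(F,R)$. It therefore corresponds to a unique $A$-linear map $h:F\to\Hom_A(F,A)$, and one is invertible if and only if the other is. The remaining claims follow because $h(x,y)$ is determined by
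\begin{equation}\label{eq:transfer}
\tau\bigl(c\,h(x,y)\bigr)=\beta(cx,y)\qquad\text{for all }c\in A.
\end{equation}

iii) A skew field has trace zero, so $\Psi^2=-\det\Psi$ by Cayley--Hamilton. If this equals $t$, then $\det_R(\lambda-\Psi)=\Nm_{A/R}(\lambda^2-t)=P(\lambda^2)$.

iv) The bundle $\cO_Y^\flat=M^{n-1}\oplus M^{n-3}\oplus\dots\oplus M^{1-n}$ has degree zero. By Riemann--Roch on $X$ and on $Y$, both degrees equal $\chi(F^\flat)-\rk(F)\chi(\cO_Y^\flat)$.
\end{proof}

\subsection{Identification with an $\SL(2,\C)$-Hitchin fibre}
Recall that $\SL(2,\C)=\Sp(2,\C)$.

\begin{theo}\label{theo:sp}
The functor $(F,h,\Psi)\mapsto(F^\flat,\tau h,\Psi)$ is an equivalence from $\SL(2,\C)$-Higgs bundles on $Y$ lying over $b_2$ to $\Sp(2n,\C)$-Higgs bundles on $X$ lying over $\ua$. It preserves (semi)stability in both directions and induces an isomorphism $\Hit_{\SL(2,\C)}^{-1}(b_2)\cong\Hit_{\Sp(2n,\C)}^{-1}(\ua)$.
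\end{theo}

\begin{proof}
By Lemma \ref{lemm:transfer} ii) and iii) the functor is well defined, and $t$ acts on $F^\flat$ as $\Psi^2$. Conversely, let $(E,\omega,\Phi)$ lie over $\ua$. The operator $\theta=\Phi^2$ is self-adjoint and commutes with $\Phi$, and $P(\theta)=0$ by Cayley--Hamilton. So $(E,\omega)=(F^\flat,\tau h)$ for a symplectic rank two bundle $(F,h)$, and $\Phi$ is a skew field $\Psi$ on $F$ with $\Psi^2=t$. These constructions are mutually inverse and commute with base change.

A $\Phi$-invariant subsheaf of $E$ is an $\cO_Y$-submodule, and the quotient is torsion-free over $X$ if and only if it is so over $Y$. Hence the isotropic invariant subbundles of $E$ are the $L^\flat$ with $L\subset F$ an isotropic invariant subbundle. Finally, $\deg L^\flat=\deg L$.
\end{proof}

By Euler's formula $\tau(c)=\tr_{A/R}(c/P'(t))$, this is the pushforward map of \cite[\S2.3]{Ho2}.

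\section{$\slt$-type fibres for the odd orthogonal group}\label{sec:so}

\subsection{The $\SO(2n+1,\C)$-Hitchin system}
An \emph{orthogonal bundle} $(V,g)$ is a vector bundle with a non-degenerate symmetric form. An \emph{orientation} is a section of $\det V$ of norm one.

\begin{defi}
An $\SO(2n+1,\C)$-Higgs bundle is an oriented orthogonal bundle $(V,g)$ of rank $2n+1$ with a skew Higgs field $\Phi$. It \emph{lies over} $\ua$ if $\det(\lambda-\Phi)=\lambda P(\lambda^2)$. Stability and semistability are defined as in the symplectic case.
\end{defi}

If $a_{2n}=0$, the irreducible curve $Y$ contains the zero section. Then $n=1$ and $Y=X$, and there is nothing to prove. So assume $a_{2n}\neq0$. We first replace the orientation and the characteristic polynomial by a single vector.

\begin{lemm}\label{lemm:pfaff}
$\SO(2n+1,\C)$-Higgs bundles lying over $\ua$ are equivalent to quadruples $(V,g,\Phi,v)$, where $(V,g)$ is an orthogonal bundle of rank $2n+1$, $\Phi$ is a skew Higgs field, and $v\in H^0(V\otimes M^n)$ satisfies
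\begin{equation}\label{eq:X}
\Phi v=0,\qquad g(v,v)=a_{2n},\qquad P(\Phi^2)=g(v,\cdot)\,v.
\end{equation}
\end{lemm}

\begin{proof}
Regard $\Phi$ as a section of $\bigwedge^2V\otimes M$. An orientation identifies $\bigwedge^{2n}V$ with $V$, and we let $v$ be the \emph{Pfaffian vector} $\Phi^{\wedge n}/n!$. It changes sign with the orientation. With $P$ read off from the characteristic polynomial, the equations \eqref{eq:X} are equivariant polynomial identities on $\mathfrak{so}(2n+1,\C)$. So it suffices to check them on a Cartan subalgebra. Take $\Phi=\sum_i\mu_i\,e_{2i-1}\wedge e_{2i}$ in an oriented orthonormal basis. Then $P(t)=\prod_i(t+\mu_i^2)$ and $v=\mu_1\cdots\mu_n\,e_{2n+1}$. The operator $P(\Phi^2)$ kills $e_1,\dots,e_{2n}$ and multiplies $e_{2n+1}$ by $\prod_i\mu_i^2=a_{2n}$. This gives \eqref{eq:X}.

Conversely, assume \eqref{eq:X} and let $U=\{a_{2n}\neq0\}\subset X$. Over $U$ we have an orthogonal splitting $V=Rv\oplus v^\perp$, and $P(\Phi^2)=0$ on $v^\perp$. Lemma \ref{lemm:transfer} i)--iii), applied to $(v^\perp,\Phi^2)$, gives $\det(\lambda-\Phi)=\lambda P(\lambda^2)$ over $U$. This holds everywhere, since $a_{2n}$ is not a zero divisor on $X\times S$.

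Over $U$ the kernel of $\Phi$ is $Rv$. The Pfaffian vector of a local orientation lies in this kernel and has the same norm as $v$, so it is locally $\pm v$. Thus there is a unique orientation over $U\times S$ with Pfaffian vector $v$. Orientations are sections of an unbranched double covering of $X\times S$, and a small connected product neighbourhood stays connected when we remove $(X\setminus U)\times S$. So this orientation extends uniquely. Its Pfaffian vector equals $v$ over $U$, hence everywhere.
\end{proof}

Apply the lemma to $(Y,p^*M,b_2)$ with $n=1$. It shows that $\SO(3,\C)$-Higgs bundles on $Y$ lying over $b_2$ are equivalent to quadruples $(W,h,\Psi,w)$ of rank three, where $w\in H^0(W\otimes p^*M)$ satisfies
\begin{equation}\label{eq:Y}
\Psi w=0,\qquad h(w,w)=-t,\qquad\Psi^2-t=h(w,\cdot)\,w.
\end{equation}

\subsection{Identification with an $\SO(3,\C)$-Hitchin fibre}
The union of $Y$ and the zero section is the curve $\{tP(t)=0\}\subset\Tot(M^2)$. Let $B$ be the direct image on $X$ of its structure sheaf, tensored with $M^n$. So
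\[
B=M^n\oplus M^{n-2}\oplus\dots\oplus M^{-n},\qquad\text{locally}\quad B=R[t]/(tP).
\]
Let $\langle f,f'\rangle$ be the coefficient of $t^n$ in $ff'\in B$. As in Lemma \ref{lemm:transfer} ii), this is a non-degenerate symmetric $\cO_X$-valued form for which $t$ is self-adjoint.

Write $f(0)\in R$ and $\bar f\in A$ for the classes of $f\in B$ modulo $t$ and modulo $P$. Then $Pf=f(0)P$, while $tf$ depends only on $\bar f$. In particular $ct\in B$ is defined for $c\in A$. Taking coefficients of $t^n$ gives
\begin{equation}\label{eq:B}
\langle P,f\rangle=f(0),\qquad\langle ct,f\rangle=\tau(c\bar f).
\end{equation}
The maps $1\mapsto P$ and $c\mapsto ct$ embed $R$ and $A$ as subbundles of $B$, because $P$ is monic and $At$ is the span of $t,\dots,t^n$. Globally their sources are $M^{-n}$ and $\cO_Y^\flat\otimes M^{-1}$. These are also the sources of the maps to $V$ and $W^\flat$ defined by $v$ and $w$. The subbundles $I$ and $J$ below are therefore globally defined.

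If $I$ is an isotropic subbundle of an orthogonal bundle of rank $k$, its \emph{reduction} $I^\perp/I$ is an orthogonal bundle of rank $k-2\rk I$. Reduction commutes with base change. A skew or self-adjoint operator that preserves $I$ also preserves $I^\perp$, and so descends to the reduction. We denote classes in a reduction by square brackets.

\begin{prop}\label{prop:down}
Let $(V,g,\Phi,v)$ satisfy \eqref{eq:X}. Equip $V\oplus B$ with the form $g-\langle\,,\rangle$ and let $I=R\cdot(v,P)$. Then $I^\perp/I=(W^\flat,\tau h)$ for an orthogonal rank three bundle $(W,h)$ on $Y$, with $t$ acting as $(\Phi^2,t)$. The field $\Psi=(\Phi,0)$ and the vector $w=[0,t]$ satisfy \eqref{eq:Y}.
\end{prop}

\begin{proof}
The sheaf $I$ is a subbundle because $RP\subset B$ is one. It is isotropic because $g(v,v)=a_{2n}=\langle P,P\rangle$. By \eqref{eq:B},
\begin{equation}\label{eq:Iperp}
I^\perp=\{(x,f)\mid g(v,x)=f(0)\},
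\end{equation}
and the reduction has rank $(2n+1)+(n+1)-2=3n$. The self-adjoint operator $\theta=(\Phi^2,t)$ and the skew operator $\Psi$ commute and kill $I$. For $(x,f)\in I^\perp$,
\[
P(\theta)(x,f)=\bigl(g(v,x)v,\,f(0)P\bigr)=f(0)\,(v,P)\in I.
\]
So Lemma \ref{lemm:transfer} provides $(W,h)$, and $\Psi$ is a skew field on $W$. For $c\in A$, the pairing of $cw=[0,ct]$ with $[x,f]$ is $-\tau(c\bar f)$. By \eqref{eq:transfer} this means
\begin{equation}\label{eq:w}
h(w,[x,f])=-\bar f.
\end{equation}
Hence $h(w,w)=-t$ and $(\Psi^2-t)[x,f]=[0,-tf]=h(w,[x,f])\,w$. Clearly $\Psi w=0$.
\end{proof}

\begin{prop}\label{prop:up}
Let $(W,h,\Psi,w)$ satisfy \eqref{eq:Y}. Equip $W^\flat\oplus B$ with the form $\tau h+\langle\,,\rangle$ and let $J=\{(cw,ct)\mid c\in A\}$. Then $(V,g)=J^\perp/J$ is an orthogonal bundle of rank $2n+1$. The field $\Phi=(\Psi,0)$ and the vector $v=[0,P]$ satisfy \eqref{eq:X}.
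\end{prop}

\begin{proof}
The sheaf $J$ is a subbundle of rank $n$ because $At\subset B$ is one. By \eqref{eq:B} and the non-degeneracy of $\tau$,
\[
J^\perp=\{(y,f)\mid h(w,y)=-\bar f\}.
\]
This contains $J$, since $h(w,w)=-t$. The reduction has rank $3n+(n+1)-2n=2n+1$. The skew operator $\Phi$ kills $J$, and by \eqref{eq:Y}
\[
\Phi^2[y,f]=[ty-\bar fw,0]=[ty,tf].
\]
By \eqref{eq:B} we have $g(v,[y,f])=f(0)$. Hence $g(v,v)=a_{2n}$ and $P(\Phi^2)[y,f]=[0,Pf]=g(v,[y,f])\,v$. Clearly $\Phi v=0$.
\end{proof}

\begin{theo}\label{theo:so}
Propositions \ref{prop:down} and \ref{prop:up} define mutually inverse equivalences, which preserve (semi)stability. They induce an isomorphism $\Hit_{\SO(2n+1,\C)}^{-1}(\ua)\cong\Hit_{\SO(3,\C)}^{-1}(b_2)$.
\end{theo}

\begin{proof}
Both constructions are functorial and commute with base change. Let $V'$ and $W'$ be obtained from $V$ and $W$ by applying them in succession. Define
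\begin{align*}
V&\to V',& x&\mapsto[[x,f],f],&&\text{for any $f\in B$ with }f(0)=g(v,x),\\
W&\to W',& y&\mapsto[[y,f],f],&&\text{for any $f\in B$ with }\bar f=-h(w,y).
\end{align*}
These classes are defined, by the descriptions of $I^\perp$ and $J^\perp$ and the formulae for $h(w,\cdot)$ and $g(v,\cdot)$ above. In the first line $f$ is unique up to $ct$ with $c\in A$, which changes the representative by $([0,ct],ct)\in J$. In the second it is unique up to $cP$ with $c\in R$, which changes the representative by $c([0,P],P)\in I$. So both maps are well defined, and hence global.

They commute with the Higgs fields, because for $\Phi x$ and $\Psi y$ we may take $f=0$. The second map commutes with $t$, because for $ty$ we may take $tf$. They respect the distinguished vectors:
\[
v\mapsto[[v,P],P]=[0,P],\qquad w\mapsto[[w,t],t]=[0,t].
\]
The two copies of $B$ carry opposite forms, so the maps preserve $g$ and $\tau h$, and therefore $h$. An isometry between orthogonal bundles of equal rank is an isomorphism. Thus the two functors are mutually inverse.

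For stability, let $W$ be obtained from $V$. If $x$ is a local section of an isotropic $\Phi$-invariant subbundle of $V$, then
\[
g(v,x)^2=g(P(\Phi^2)x,x)=0.
\]
So every such subbundle lies in the subbundle $v^\perp=\ker g(v,\cdot)$. Likewise every isotropic $\Psi$-invariant subbundle of $W$ lies in $w^\perp$. By \eqref{eq:w}, $w^\perp$ consists of the classes $[x,cP]=[x-cv,0]$ with $c\in R$. Therefore
\begin{equation}\label{eq:perp}
v^\perp\to(w^\perp)^\flat,\qquad x\mapsto[x,0]
\end{equation}
is an isomorphism, and it respects forms and Higgs fields. On $w^\perp$ we have $\Psi^2=t$, so invariant subsheaves are $\cO_Y$-submodules. By Lemma \ref{lemm:transfer} ii) and iv), $L\mapsto L^\flat$ is then a degree-preserving bijection between the isotropic invariant subbundles of $W$ and those of $V$.

The last assertion follows from Lemma \ref{lemm:pfaff} and Section \ref{ssec:moduli}.
\end{proof}

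This completes the proof of Theorem \ref{theo:main}.

\begin{rema}[Comparison with Horn's construction]
By \eqref{eq:perp}, the bundle $V$ arises by pushing forward $(\ker\Psi)^\perp$ and gluing a kernel line to it. This is the recipe of \cite[\S3.2]{Ho2}, where the gluing is stated to be unique. It is unique only up to local isomorphism: one may change it by $-1$ on the kernel line near a single zero of $a_{2n}$. For $M=K_X$ and generic $\ua$, these signs give $2^{4n(g_X-1)-1}$ different Higgs bundles \cite[\S\S4.2--4.3]{Hi07}. Proposition \ref{prop:up} determines the gluing from $W$. It also covers points where $p$ ramifies on the zero section, as happens for $\ua=(0,a_4)$ when $a_4$ has simple zeros. There the eigenvalue $0$ has multiplicity greater than three, so a normal form with a nilpotent block of rank three is not available.
\end{rema}

\section{Semi-abelian spectral data and Langlands correspondence}\label{sec:strat}

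Assume now that $\Sigma$ is irreducible and reduced, and put $N=p^*M$. Then $t$ is not the square of a section of $N$. An isotropic invariant line in $F$ or $W$ would give such a square root, so all Higgs bundles lying over $b_2$ are stable.

\subsection{Higgs divisors}
Write $\dv(t)=\sum m_y\,y$. Since $A/(t)=R/(a_{2n})$, the map $p$ identifies this divisor with $\dv(a_{2n})$. Let $n_{\mathrm{odd}}$ be the number of odd $m_y$, which is the number of branch points of $q:\tS\to Y$.

\begin{defi}[cf.\ \cite{Ho1}]
A \emph{Higgs divisor} is a divisor $D$ on $Y$ with $0\leq2D\leq\dv(t)$. We associate to it the integers $r,s$ given by
\[
r=\#\{y\mid m_y-2D_y\text{ is even and positive}\},\quad r+s=n\deg M-\deg D-\tfrac12n_{\mathrm{odd}}.
\]
\end{defi}

Let $\delta_D$ be the canonical section of $\cO_Y(D)$. The curve
\[
\Sigma_D=\{\mu^2=t/\delta_D^2\}\subset\Tot(N(-D))
\]
is integral. Denote its projection by $q_D:\Sigma_D\to Y$ and its normalisation by $\nu:\tS\to\Sigma_D$.

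\begin{lemm}\label{lemm:pic}
The homomorphism $\nu^*:\Pic(\Sigma_D)\to\Pic(\tS)$ is surjective, with kernel $H_D\cong(\C^*)^r\times\C^s$.
\end{lemm}

\begin{proof}
By the cohomology sequence of $\cO_{\Sigma_D}^*\subset\nu_*\cO_{\tS}^*$, the map is surjective and its kernel is the product of the stalks of the quotient sheaf (see \cite[\S9.2]{BLR90}). Over a point $y$ the curve is $\mu^2=z^k$ with $k=m_y-2D_y$.

If $k=2d+1$, the local rings are $\C\{u^2,u^{2d+1}\}\subset\C\{u\}$. The logarithm identifies the stalk with the span of $u,u^3,\dots,u^{2d-1}$, that is, with $\C^d$. If $k=2d>0$, the local ring consists of the pairs $(f_1,f_2)\in\C\{z\}^2$ with $f_1\equiv f_2\bmod z^d$. The ratio $f_1/f_2$ identifies the stalk with $(\C[z]/z^d)^*\cong\C^*\times\C^{d-1}$. Summing $d=\lfloor m_y/2\rfloor-D_y$ over all $y$ gives $r+s$.
\end{proof}

By a \emph{pair} we mean a rank two bundle $F$ on $Y$ with a traceless field $\Psi:F\to F\otimes N$ such that $\Psi^2=t$. The zero divisor $\dv(\Psi)$ of the section $\Psi$ is a Higgs divisor.

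\begin{lemm}\label{lemm:cyclic}
The functor $L\mapsto(q_{D*}L,\delta_D\mu)$ is an equivalence from line bundles on $\Sigma_D$ to pairs with $\dv(\Psi)=D$. The same holds for families over a reduced base. Moreover,
\[
\det q_{D*}L\cong\Nm_q(\nu^*L)\otimes N^{-1}(D).
\]
\end{lemm}

\begin{proof}
If $\dv(\Psi)=D$, then $\Psi/\delta_D$ is regular. This remains true in a family over a reduced base, since the Taylor coefficients of $\Psi$ along $D$ are functions on the base that vanish at every point. The field $\Psi/\delta_D$ is traceless and nowhere zero. It is thus nowhere scalar, and so locally has a cyclic vector. This says that $F$ is locally free of rank one over $\cO_Y[\mu]/(\mu^2-t/\delta_D^2)$. Conversely, multiplication by $\mu$ on such a module is traceless and nowhere zero.

Comparing transition functions gives $\det q_{D*}L\cong\Nm_{q_D}(L)\otimes\det q_{D*}\cO_{\Sigma_D}$, and $q_{D*}\cO_{\Sigma_D}=\cO_Y\oplus N^{-1}(D)$. Norms of functions depend only on the function field, so $\Nm_{q_D}=\Nm_q\circ\,\nu^*$.
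\end{proof}

\subsection{The stratification}
Identify $\Hit_G^{-1}(\ua)$ with a Hitchin fibre on $Y$ by Theorem \ref{theo:main}. Let $\cS_D$ be the locus, with its reduced structure, where the Higgs field on $Y$ has zero divisor $D$.

\begin{theo}\label{theo:strat}
We have $\Hit_G^{-1}(\ua)=\bigsqcup_D\cS_D$, where $D$ runs over the Higgs divisors. Each union $\bigcup_{D'\geq D}\cS_{D'}$ is closed, and each $\cS_D$ is locally closed. The stratum $\cS_D$ is a holomorphic principal $(\C^*)^r\times\C^s$-bundle over
\begin{itemize}
\item[i)] $\Nm_q^{-1}(N^{-1}(D))$, if $G=\Sp(2n,\C)$;
\item[ii)] $\Pic(\tS)/q^*\Pic(Y)$, if $G=\SO(2n+1,\C)$.
\end{itemize}
Its dimension is $n(g_X-1)+n^2\deg M-\deg D$.
\end{theo}

\begin{proof}
The points of $\Hit_{\SL(2,\C)}^{-1}(b_2)$ are the isomorphism classes of pairs with trivial determinant. As $\SO(3,\C)=\PGL(2,\C)$, the points of $\Hit_{\SO(3,\C)}^{-1}(b_2)$ are the Higgs bundles $(\End_0F,\frac12\ad\Psi)$, where the pair $(F,\Psi)$ is unique up to tensoring with a line bundle on $Y$. Such a lift exists also for families, \'etale locally on the base. Indeed, the obstruction in $H^2(\cO^*)$ comes from $H^2(\Z/2)$, and locally on the base this group is generated by the class of a line bundle of degree one, which maps to zero.

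So the $\cS_D$ cover the fibre. Vanishing of the Higgs field along $D$ is a closed condition, and there are finitely many Higgs divisors. This proves the topological claims.

Lemma \ref{lemm:cyclic} now gives bijections
\begin{equation}\label{eq:strata}
\cS_D\cong
\begin{cases}
\{L\in\Pic(\Sigma_D)\mid\Nm_q(\nu^*L)\cong N(-D)\}&\text{in case i)},\\
\Pic(\Sigma_D)/q_D^*\Pic(Y)&\text{in case ii)}.
\end{cases}
\end{equation}
The direct image of a Poincar\'e bundle shows that they are morphisms from right to left. In the other direction, $\cS_D$ is the quotient of its reduced preimage in the parameter scheme, since taking invariants is exact. By Lemma \ref{lemm:cyclic}, the family on this preimage defines an invariant morphism to the right-hand side. In case ii) we use local lifts here; the resulting morphisms agree pointwise and therefore glue. So the bijections \eqref{eq:strata} are isomorphisms.

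In case i), Lemma \ref{lemm:pic} shows that $L\mapsto\nu^*L^{-1}$ is a principal $H_D$-bundle over $\Nm_q^{-1}(N^{-1}(D))$. In case ii), $\nu^*$ induces a surjective homomorphism onto $\Pic(\tS)/q^*\Pic(Y)$ with kernel $H_D/q_D^*(\ker q^*)$. The group $\ker q^*$ is finite, because $\Nm_q\circ\,q^*$ is the squaring map. A finite subgroup of $H_D$ lies in $(\C^*)^r$, so the quotient is again isomorphic to $(\C^*)^r\times\C^s$.

Both bases have dimension $g(\tS)-g(Y)=g(Y)-1+\frac12n_{\mathrm{odd}}$, and
\[
g(Y)-1=-\chi(p_*\cO_Y)=n(g_X-1)+n(n-1)\deg M.
\]
Adding $r+s$ gives $\dim\cS_D$.
\end{proof}

For $M=K_X$ the dimension is $(2n^2+n)(g_X-1)-\deg D$.

Let $\Prym(q)$ be the identity component of $\ker\Nm_q$. We recall two classical facts \cite{Mu74}. The kernel of the surjection $\Nm_q$ is connected if $q$ is branched, and has two components otherwise. Further, $q^*$ is dual to $\Nm_q$, so that $\Prym(q)^\vee\cong\Jac(\tS)/q^*\Jac(Y)$.

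\begin{coro}\label{coro:dual}
For $\Sp(2n,\C)$, the stratum $\cS_D$ is a principal $(\C^*)^r\times\C^s$-bundle over $\Prym(q)$ if $n_{\mathrm{odd}}>0$, and two copies of such a bundle if $n_{\mathrm{odd}}=0$. For $\SO(2n+1,\C)$, it consists of two copies of a principal $(\C^*)^r\times\C^s$-bundle over $\Prym(q)^\vee$.
\end{coro}

\begin{proof}
The base in Theorem \ref{theo:strat} i) is a translate of $\ker\Nm_q$. The base in ii) has two components, distinguished by the parity of the degree, and its identity component is $\Jac(\tS)/q^*\Jac(Y)$. The fibres are connected. By \eqref{eq:strata}, $\cS_D$ is a torsor under an algebraic group, so its components are isomorphic to each other.
\end{proof}

This proves Theorem \ref{theo:main2}.

\begin{rema}
The closure of $\cS_D$ is the whole of $\bigcup_{D'\geq D}\cS_{D'}$. In particular, the open stratum $\cS_0$ is dense. To see this, note that a pair with $\dv(\Psi)\geq D$ is a torsion-free sheaf of rank one on $\Sigma_D$. On an integral projective curve in a smooth surface, every such sheaf is a limit of line bundles \cite{AIK77}. For $\SL(2,\C)$, one keeps the determinant trivial by tensoring with a square root of its inverse. Locally on the base there is such a root that is trivial at the limit point, because squaring is \'etale on $\Jac(Y)$.
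\end{rema}

\end{document}
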